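\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\lct}{\mathrm{lct}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\gA}{\mathrm{A}}
\newcommand{\gS}{\mathrm{S}}
\newcommand{\gD}{\mathrm{D}}
\newcommand{\gV}{\mathrm{V}_4}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Invariant log canonical thresholds of del Pezzo surfaces}
\author{Claude}
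\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the global log canonical threshold of every smooth del Pezzo surface with respect to every finite group of automorphisms, over an arbitrary field of characteristic zero.
\end{abstract}

\maketitle

Throughout, $k$ is a field of characteristic zero. Points, curves, divisors and morphisms are considered over its algebraic closure $\bar{k}$, unless we say otherwise.

\section{Introduction.}
\label{section:intro}

The singularity of an effective $\QQ$-divisor $D$ at a point $P$ of a smooth variety $X$ is measured by the log canonical threshold
$$
\lct_P(X,D)=\sup\big\{\lambda\in\QQ\ \big|\ (X,\lambda D)\ \text{is log canonical at}\ P\big\}.
$$
The smallest of these numbers is denoted by $\lct(X,D)$. If $X$ is a Fano variety, one gets an invariant of $X$ by letting $D$ vary in the anticanonical class. In applications, $D$ is often required to respect both the symmetries of $X$ and its field of definition.

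So let $X$ be a smooth Fano variety over $k$, and let $G\subset\Aut(X_{\bar k})$ be a finite subgroup normalized by $\mathrm{Gal}(\bar k/k)$, for instance a finite group of automorphisms defined over $k$. The group
$$
\Gamma=G\rtimes\mathrm{Gal}(\bar k/k)
$$
acts on $X_{\bar k}$. The words \emph{invariant} and \emph{orbit} refer to $\Gamma$ if no other group is named.

\begin{definition}
The global log canonical threshold of the pair $(X,G)$ is
$$
\lct(X,G)=\inf\big\{\lct(X,D)\ \big|\ D\equiv-K_X\ \text{is an invariant effective $\QQ$-divisor}\big\}.
$$
If $|-K_X|$ has invariant members, then $\lct_1(X,G)$ is the minimum of their thresholds.
\end{definition}

For $k=\mathbb{C}$ this is Definition~1.1 in \cite{Ch08}, and $\lct(X,G)$ is Tian's invariant $\alpha_G(X)$ (see \cite{Ti87} and Demailly's appendix to \cite{ChSh08}). Our starting point is Cheltsov's computation for the trivial group.

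\begin{theorem}[{\cite[Theorem~1.7]{Ch08}}]
\label{theorem:Cheltsov}
Let $X$ be a smooth del Pezzo surface, let $k=\bar k$, and let $G$ be trivial. Then
$$
\lct(X,G)=\begin{cases}
1/3&\text{if $X\cong\mathbb{F}_1$ or $K_X^2\in\{7,9\}$},\\
1/2&\text{if $X\cong\PP^1\times\PP^1$ or $K_X^2\in\{5,6\}$},\\
2/3&\text{if $K_X^2=4$},\\
\lct_1(X,G)&\text{if $K_X^2\le 3$}.
\end{cases}
$$
\end{theorem}

If $K_X^2\le4$, then a curve in $|-K_X|$ has an ordinary triple point, a tacnode, a cusp, or at worst nodes (see \cite{Pa01}). Its threshold is $2/3$, $3/4$, $5/6$ or $1$, respectively. So $\lct_1(X,G)$ is read off from the singularities of the invariant anticanonical curves.

Theorem~\ref{theorem:Cheltsov} has been extended to Du Val singularities in \cite{PaWo11} and \cite{ChKo14}, to positive characteristic in \cite{MG14}, and to thresholds at a given point in \cite{CPW16}. For non-trivial groups and non-closed fields the known results are partial.

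\begin{example}
\label{example:known}
Let $k=\mathbb{C}$. Several pairs $(X,G)$ are treated in \cite{Ch08}. For instance, if $K_X^2=5$, then $\lct(X,\gA_5)=2$ and $\lct(X,\ZZ_5)=4/5$ by Lemmas~5.7 and~5.8 there. The Fermat cubic has threshold $4$ with respect to its full automorphism group.
\end{example}

Cheltsov and Wilson \cite{ChWi13} found all complex del Pezzo surfaces that admit a group $G$ with $\lct(X,G)>1$. They also computed $\lct(X,G)$ in many cases of small degree in which the invariant Picard group is $\ZZ$; in degree one they assume that $G$ contains the Bertini involution. They left open the description of the groups with $\lct(X,G)>1$ (Problem~1.10 in \cite{ChWi13}). Over algebraically closed fields, this description is known for $\PP^2$ by \cite{MaPr99}, and for $K_X^2\ge6$ by the work of Loginov, Przyjalkowski and Trepalin \cite{LPT}. Surfaces without rational points are studied in \cite{ACKM}.

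In this paper we compute $\lct(X,G)$ with no assumption on the smooth del Pezzo surface $X$, on the finite group $G$, or on the field $k$. A \emph{curve} is a non-zero effective divisor. If $K_X^2\le7$, a \emph{line} is a $(-1)$-curve, and a \emph{conic} is a fiber, possibly reducible, of a conic bundle. We call $(X,G)$ \emph{tetrahedral} if $X_{\bar k}$ is the Fermat cubic surface, $G$ contains the group $\ZZ_3^3$ of its diagonal automorphisms, and $\Gamma$ induces $\gA_4$ or $\gS_4$ on the four coordinate planes.

\begin{theorem}
\label{theorem:main}
Let $X$ be a smooth del Pezzo surface. Then $\lct(X,G)$ is given by the following table, where in each block one takes the first row whose condition holds.
\begin{center}
\small
\begin{tabular}{|l|l|c|}
\hline
$X_{\bar k}$&condition&$\lct(X,G)$\\ \hline
$\PP^2$&the least degree $n$ of an invariant curve is at most $4$&$n/3$\\
&there is an orbit of six points&$8/5$\\
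&otherwise&$2$\\ \hline
$\PP^1\times\PP^1$&always, with $n$ as below&$n/2$\\ \hline
$\mathbb{F}_1$&there is an invariant fiber of the ruling&$1/3$\\
&otherwise&$1/2$\\ \hline
$K_X^2=7$&always&$1/3$\\ \hline
$K_X^2=6$&there is an invariant line or conic&$1/2$\\
&there is an invariant point&$2/3$\\
&otherwise&$1$\\ \hline
$K_X^2=5$&there is an invariant line&$1/2$\\
&there is an invariant conic&$2/3$\\
&there is an invariant point&$4/5$\\
&there is an invariant curve in $|-K_X|$&$1$\\
&$G\cong\ZZ_5\rtimes\ZZ_4$&$6/5$\\
&$G\cong\gA_4$ or $G\cong\gS_4$&$4/3$\\
&otherwise&$2$\\ \hline
$K_X^2=4$&there is an invariant line&$2/3$\\
&there is an invariant curve in $|-K_X|$&$\lct_1(X,G)$\\
&$\Pic(X_{\bar k})^\Gamma$ has rank $2$&$3/2$\\
&otherwise&$2$\\ \hline
$K_X^2=3$&there is an invariant curve in $|-K_X|$&$\lct_1(X,G)$\\
&there is an invariant line&$1$\\
&there is an invariant pair of disjoint lines&$3/2$\\
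&$(X,G)$ is tetrahedral and $G=\ZZ_3^3$&$3$\\
&$(X,G)$ is tetrahedral&$4$\\
&otherwise&$2$\\ \hline
$K_X^2=2$&there is an invariant curve in $|-K_X|$&$\lct_1(X,G)$\\
&$G$ has a normal subgroup of order $7$&$15/8$\\
&otherwise&$2$\\ \hline
$K_X^2=1$&there is an invariant curve in $|-K_X|$&$\lct_1(X,G)$\\
&there is an invariant curve in $|-2K_X|$ with a cusp&$5/3$\\
&otherwise&$2$\\ \hline
\end{tabular}
\end{center}
For $\PP^1\times\PP^1$, the number $n$ is the minimum of $\max\{p,q\}$ over the bidegrees $(p,q)$ of invariant curves, and $n\in\{1,2,3,4,6,12\}$. In all cases there is an invariant curve $B\in|-12K_X|$ such that $\lct(X,G)=\lct(X,\frac{1}{12}B)$.
\end{theorem}

In particular, the equivariant form of Conjecture~1.6 in \cite{Ch08} holds for smooth del Pezzo surfaces, with a uniform denominator. When $k=\bar k$ and $\lct(X,G)\le1$, the fact that the infimum is attained was deduced in \cite{LPT} from a theorem of Birkar.

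\begin{corollary}
The thresholds $\lct(X,G)$ of smooth del Pezzo surfaces form the set
$$
\Big\{\frac13,\frac12,\frac23,\frac34,\frac45,\frac56,1,\frac65,\frac43,\frac32,\frac85,\frac53,\frac{15}{8},2,3,4,6\Big\}.
$$
The numbers $6/5$ and $8/5$ are the only ones that do not occur over $\mathbb{C}$.
\end{corollary}

\begin{proof}
For $8/5$ and $6/5$ see Examples~\ref{example:8-5} and~\ref{example:6-5}. Complex examples with thresholds $4/3$, $3/2$, $2$, $3$ and $6$ appear in Section~\ref{section:plane}. The value $15/8$ is given by $\ZZ_7\rtimes\ZZ_3$ acting on the double plane branched over the Klein quartic, and $5/3$ is given by \cite[Example~1.15]{ChWi13}. The rest occur in Theorem~\ref{theorem:Cheltsov} and Example~\ref{example:known}.
\end{proof}

The next statement answers the problem of Cheltsov and Wilson. For $K_X^2\ge6$ and $k=\bar k$ it is proved in \cite{LPT}.

\begin{corollary}
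Let $X$ be a smooth del Pezzo surface. Then $\lct(X,G)\le1$ if and only if there is an invariant curve $C$ with $|-K_X-C|\ne\varnothing$.
\end{corollary}

\begin{proof}
Given $C$, average a member of $|-K_X-C|$ over its orbit and add $C$. Conversely, every row with value at most $1$ provides such a curve. For $\mathbb{F}_1$ and in degrees $6$ and $7$, take the sum of all $(-1)$-curves. For an invariant point in degree $5$, use Remark~\ref{remark:barycenter}.
\end{proof}

\begin{example}
If $k=\mathbb{C}$ and $K_X^2=5$, then $\lct(X,\gS_4)=4/3$. So $\gS_4$ has to be added to the list of groups with threshold greater than $1$ in \cite[Example~1.16]{ChWi13}.
\end{example}

The use of convexity and of Nadel vanishing below comes from \cite{Ch08}. In place of chains of blow ups we use one invariant monomial valuation, which exists by a theorem of Kawakita \cite{Ka17}. Section~\ref{section:small} rests on a theorem of Cheltsov, Park and Won \cite{CPW16}, and the auxiliary curves in the last step of Section~\ref{section:double} are those of \cite{ChWi13}. Classical facts on automorphisms of del Pezzo surfaces are taken from \cite{Do12} and \cite{DoIs09}.

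\section{Basic tools.}
\label{section:tools}

Let $X$ be a smooth del Pezzo surface. Put $d=K_X^2$ and $\deg(C)=-K_X\cdot C$. We write $\gV$ for the group $\ZZ_2^2$, and $\gD_5$ for the dihedral group of order $10$. By the Lefschetz principle, the numbers in Theorem~\ref{theorem:Cheltsov} and Example~\ref{example:known} remain lower bounds over any $k$ and for any larger group.

\begin{remark}
\label{remark:barycenter}
If $\Gamma$ acts semilinearly with finite orbits on a projective space, then there is an invariant hyperplane if and only if there is an invariant point. Indeed, the barycenter of an orbit in the complement of an invariant hyperplane is invariant. The converse follows by duality.
\end{remark}

The group $\Gamma$ acts semilinearly on every space $H^0(X_{\bar k},-nK_X)$.

\begin{lemma}
\label{lemma:descent}
The system $|-nK_X|$ contains an invariant curve in each of the following cases:
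\begin{itemize}
\item $G$ acts by a character on a non-zero $\Gamma$-stable subspace of $H^0(X_{\bar k},-nK_X)$;
\item a subgroup $G_0\subset G$ of index at most $2$, normal in $\Gamma$, fixes a non-zero section of $-nK_X$.
\end{itemize}
\end{lemma}

\begin{proof}
In the first case the subspace is defined over $k$, and we take a non-zero $k$-rational section in it. In the second case we apply this to an eigenspace of $G/G_0$ in the space of $G_0$-invariant sections.
\end{proof}

\begin{lemma}
\label{lemma:line}
Let $X_{\bar k}\to\PP^1$ be a conic bundle, and let $\Gamma_0\subset\Gamma$ be the stabilizer of the class of its fibers. Let $A\subset\Aut(\PP^1)$ be the image of $G\cap\Gamma_0$, and let $a$ be the least length of a $\Gamma_0$-orbit in $\PP^1$. Then $a$ divides $12$. If $a>2$, then either $A=\gA_5$ and $a=12$, or
$$
(A,a)\in\big\{(\gV,4),(\gA_4,4),(\gA_4,6),(\gS_4,6)\big\}
$$
and $\Gamma_0$ permutes transitively the three involutions of the normal subgroup $\gV\subset A$.
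\end{lemma}

\begin{proof}
The curve $\PP^1/A$ descends to a conic over a finite extension of $k$, and $\Gamma_0$ acts on it as the Galois group. So $a\le2$ if $A$ is trivial. We also have $a\le2$ if $\Gamma_0$ normalizes a non-trivial cyclic subgroup of $A$. Otherwise $A$ is one of the four groups above, and the assertion on involutions holds. If $A=\gV$, then the conic has a rational divisor of degree $3$, namely the branch locus. So it has a rational point, and $a=4$. The other three groups have a unique orbit of length $6$, $6$ and $12$, respectively, and the only shorter orbits are the two orbits of length $4$ of $\gA_4$.
\end{proof}

For a curve $C$, let $\tau(C)$ be the largest number $s$ such that $-K_X-sC$ is pseudoeffective. Then $\tau(C)\,(C\cdot N)\le\deg(N)$ for every nef divisor $N$.

\begin{lemma}
\label{lemma:tau}
Suppose that $\tau(C)>1/n$, where $n\in\mathbb{N}$. Then either $C\sim-(n-1)K_X$, or
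$$
\deg(C)\le nd-\min\{3,d+1\}.
$$
\end{lemma}

\begin{proof}
The divisor $N=-nK_X-C$ is big. Suppose that $\deg(N)\le\min\{2,d\}$. If $N\cdot E<0$ for a $(-1)$-curve $E$, then every member of $|jN|$ contains $jE$, so $N-E$ is big. After several such subtractions we get a nef and big divisor $N'$. Its degree $e$ satisfies $e^2\ge dN'^2>0$ and $e\equiv N'^2\bmod 2$. Since $e\le\min\{2,d\}$, this gives $e=d=N'^2$. Hence $N=N'$, and $N\sim-K_X$ by the Hodge index theorem.
\end{proof}

\begin{lemma}
\label{lemma:Nadel}
Let $\Delta$ be an effective $\QQ$-divisor with coefficients less than $1$ on a smooth projective surface $S$, and let $L$ be a Cartier divisor such that $L-K_S-\Delta$ is ample. Then the finite subscheme defined by the multiplier ideal $\mathcal{J}(\Delta)$ imposes independent conditions on $H^0(S,L)$.
\end{lemma}

\begin{proof}
This is the Nadel vanishing theorem \cite[Theorem~9.4.8]{La04}.
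\end{proof}

Let $\omega$ be the number assigned to $(X,G)$ by the table. In each case we check two statements:
\begin{itemize}
\item[(A)] there is an invariant effective $\QQ$-divisor $D_0\equiv-K_X$ such that $12D_0$ is integral and $\lct(X,D_0)\le\omega$;
\item[(B)] $\tau(C)\le1/\omega$ whenever $C$ is the orbit of an irreducible curve.
\end{itemize}
Then we assume that $\lct(X,G)<\omega$ and derive a contradiction. When a known lower bound equals $\omega$, only (A) is needed. In the rest of this section we suppose that (B) holds and that $\lct(X,G)<\omega$, and we fix notation for all later proofs.

\begin{lemma}
\label{lemma:convexity}
There are a point $P$ and an invariant effective $\QQ$-divisor $D\equiv-K_X$ such that $(X,\omega D)$ is not log canonical at $P$, and
$$
\Supp(B)\not\subseteq\Supp(D)
$$
for every invariant effective $\QQ$-divisor $B\equiv-K_X$ with $\lct_P(X,B)\ge\omega$.
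\end{lemma}

\begin{proof}
Among the pairs $(P,D)$ with the first property, choose one for which $D$ has the fewest components. Suppose that $\Supp(B)\subseteq\Supp(D)$, and take the largest $\epsilon$ such that $D-\epsilon B$ is effective. Then $0<\epsilon<1$. Since log canonicity is a convex condition, the divisor $(D-\epsilon B)/(1-\epsilon)$ also has the first property, and it has fewer components.
\end{proof}

If $\Supp(B)$ is a single orbit, the conclusion means that $B$ and $D$ have no common components. Let $\Sigma$ be the orbit of $P$, and put
$$
m=\mult_P(D),\qquad c=\lct_P(X,D)<\omega.
$$
By (B), all coefficients of $cD$ are less than $1$. So Lemma~\ref{lemma:Nadel} applies to $cD$ and to its images under birational morphisms.

\begin{corollary}
\label{corollary:independent}
The set $\Sigma$ imposes independent conditions on $H^0(X_{\bar k},L)$ if $L+(\omega-1)K_X$ is nef. In particular, $P$ is invariant if $\omega\le1$, and $\Sigma$ imposes independent conditions on $|-K_X|$ if $\omega\le2$.
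\end{corollary}

\begin{corollary}
\label{corollary:plane}
If $\omega\le2/3$, then no birational morphism $\pi\colon X_{\bar k}\to\PP^2$ is an isomorphism near $P$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lemma:Nadel} to $c\pi_*D$ and $\mathcal{O}_{\PP^2}(-1)$.
\end{proof}

\begin{lemma}
\label{lemma:valuation}
There are local parameters $\xi,\eta$ at $P$ and a rational number $t\ge1$ such that the monomial valuation $v$ with $v(\xi)=1$ and $v(\eta)=t$ is preserved by the stabilizer $\Gamma_P$, and $c\,v(D)=1+t$.
\end{lemma}

\begin{proof}
The group $\Gamma_P$ acts on the minimal log resolution of the germ of $(X,cD)$ at $P$. The exceptional curves form a tree. Those with log discrepancy $0$ form a non-empty subtree by the connectedness theorem \cite[Theorem~5.48]{KoMo98}. So $\Gamma_P$ preserves a vertex or an edge of this subtree. In the second case we blow up the corresponding point. In both cases we get a $\Gamma_P$-invariant divisor over $P$ with log discrepancy $0$. By \cite[Theorem~1]{Ka17}, every divisor that computes the minimal log discrepancy of a log canonical pair at a smooth point of a surface is obtained by a weighted blow up.
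\end{proof}

Let $Y$ be the germ $\{\eta=0\}$. For every smooth germ $C$ at $P$ we have
$$
v(C)=\min\{t,(C\cdot Y)_P\}.
$$
So $(\gamma Y\cdot Y)_P\ge t$ for all $\gamma\in\Gamma_P$. If $t>1$, the tangent direction of $Y$ is therefore $\Gamma_P$-invariant. In particular, $t=1$ if the stabilizer of $P$ in $G$ is not abelian.

For effective $\QQ$-divisors $B_1$ and $B_2$ without common components, the weighted blow up gives
\begin{equation}
\label{equation:Bezout}
(B_1\cdot B_2)_P\ge v(B_1)v(B_2)/t.
\end{equation}
Moreover, $v(D)\le tm$. Hence, for every curve $C$ through $P$ that has no common components with $D$,
\begin{equation}
\label{equation:main}
\omega m>\frac{1+t}{t},\qquad \omega\,(D\cdot C)_P>\frac{1+t}{t}\,v(C).
\end{equation}

\begin{lemma}
\label{lemma:node}
Let $2\le n\le\infty$. Suppose that a subgroup of $G$ fixes $P$ and acts on local parameters $u,w$ by characters $\chi,\psi$ such that $\psi\ne\chi^j$ and $\chi\ne\psi^j$ for $1\le j<n$. Then
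$$
\max\{v(u),v(w)\}\ge\min\{t,n\}.
$$
If a curve $B$ has local equation $uw=0$ and no common components with $D$, then
$$
\omega\,(D\cdot B)_P>\min\{4,n+1\}.
$$
\end{lemma}

\begin{proof}
After swapping $u$ and $w$, we may assume that $Y$ is a formal graph $w=h(u)$. Let $j$ be the order of $h$. Then $v(w)=\min\{t,j\}$. If $j<\min\{t,n\}$, take $g$ with $\psi(g)\ne\chi(g)^j$. Then $(gY\cdot Y)_P=j<t$, which is impossible. The second assertion follows from \eqref{equation:main}, because $(1+\min\{t,n\})(1+t)/t\ge\min\{4,n+1\}$.
\end{proof}

\section{The plane and the quadric.}
\label{section:plane}

Suppose that $X_{\bar k}\cong\PP^2$. Let $n$ be the least degree of an invariant plane curve $C_n$. Then $\frac{3}{n}C_n$ has threshold at most $n/3$, and $\tau(C)\le3/n$ for every invariant curve $C$.

If $n\le3$, this proves (A) and (B). The point $P$ is invariant, so $n=1$ by Remark~\ref{remark:barycenter}. This contradicts Corollary~\ref{corollary:plane}. So we assume that $n\ge4$.

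\begin{lemma}
The group $G$ is primitive.
\end{lemma}

\begin{proof}
The group $G$ cannot have exactly one fixed point, since that point would be invariant. So if $G$ is not primitive, then it is either diagonalizable, or irreducible and monomial. It preserves a triangle, and acts on the corresponding section of $-K_X$ by the sign of the permutation of the sides. Let $G_0$ be the kernel of this character. If $G_0\ne G$, then $G_0$ is generated by the elements of order $3$ in $G$, because every element that permutes the sides cyclically has order $3$. So $G_0$ is normal in $\Gamma$, and $n\le3$ by Lemma~\ref{lemma:descent}.
\end{proof}

By \cite{Bl17}, the group $G$ is $\gA_5$, $\mathrm{PSL}_2(\mathbf{F}_7)$, $\gA_6$, or a subgroup of order $36$, $72$ or $216$ of the Hessian group. Each of the first three groups preserves a unique curve of least degree, and this degree is $2$, $4$ and $6$, respectively. So $G\not\cong\gA_5$.

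If $G\cong\mathrm{PSL}_2(\mathbf{F}_7)$, then $\omega=4/3$ and $|\Sigma|\le3$ by Corollary~\ref{corollary:independent}. But $G$ has no such orbits. The subgroups of index at most $10$ in $\gA_6$ have no faithful two-dimensional representations, so all $\gA_6$-orbits have more than $10$ points. Thus, if $G\cong\gA_6$, then $\omega=2$, and we again contradict Corollary~\ref{corollary:independent}.

\begin{lemma}
Theorem~\ref{theorem:main} holds if $X_{\bar k}\cong\PP^2$.
\end{lemma}

\begin{proof}
It remains to consider the subgroups of the Hessian group. We use the following classical facts (see \cite{ArDo09}). The group $G$ has a characteristic subgroup $N\cong\ZZ_3^2$. The degree of every $N$-invariant curve is divisible by $3$. The normalizer of $N$ is the Hessian group, which preserves a unique sextic. All $N$-orbits have length $9$, except for the sets of vertices of four triangles, and $G$ preserves none of these triangles.

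It follows that $n=6$. An orbit of six points consists of the vertices of two triangles. In suitable coordinates these are
\begin{equation}
\label{equation:six}
(1:0:0),\ (0:1:0),\ (0:0:1),\ (1:1:1),\ (1:\zeta:\zeta^2),\ (1:\zeta^2:\zeta),
\end{equation}
where $\zeta$ is a primitive cube root of unity. No three of them are collinear, and they do not lie on a conic, since this conic would be invariant. The six conics through five of these points form an invariant curve $B$ of degree $12$ with points of multiplicity $5$. Then $\lct(X,B/4)\le8/5$. So (A) and (B) hold.

The set $\Sigma$ imposes independent conditions on cubics, so $|\Sigma|\in\{6,9\}$. If $|\Sigma|=9$, then the unique cubic through $\Sigma$ is invariant. So $|\Sigma|=6$ and $\omega=8/5$. The stabilizer of $P$ in $G$ contains $\gS_3$. Hence $t=1$, and $m>5/4$ by \eqref{equation:main}. But the quintics singular along $\Sigma$ form a net without fixed components, which gives $15\ge12m$.
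\end{proof}

\begin{example}
\label{example:8-5}
Let $k=\QQ(\zeta)$, and let $G$ be generated by $\mathrm{diag}(1,\zeta,\zeta^2)$ and the matrix $(\zeta^{ij})_{0\le i,j\le2}$. Then $|G|=36$, and \eqref{equation:six} is an orbit. The only $G$-invariant cubics are
$$
x^3+y^3+z^3=3\big(1\pm\sqrt3\big)xyz,
$$
and they are conjugate over $k$. So $\lct(\PP^2_k,G)=8/5$, while $\lct(\PP^2_{\mathbb{C}},G)=1$. The groups of order $72$ and $216$ permute the four triangles transitively, so $8/5$ does not occur over $\mathbb{C}$.
\end{example}

Now suppose that $X_{\bar k}\cong\PP^1\times\PP^1$, and define $n$ as in Theorem~\ref{theorem:main}. Then (B) is obvious. Let $\Gamma_0\subset\Gamma$ be the subgroup that preserves each ruling, and put $G_0=G\cap\Gamma_0$. Let $A_i$ and $a_i$ be given by Lemma~\ref{lemma:line} for the $i$-th projection. Let $N_i\subset A_i$ be the subgroup of $G_0$ that acts trivially on the other factor. Then $A_1/N_1\cong A_2/N_2$.

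Choose a $\Gamma_0$-orbit $\Phi_i$ of $a_i$ fibers of the $i$-th projection. If $\Gamma\ne\Gamma_0$, we choose them so that $\Gamma$ swaps $\Phi_1$ and $\Phi_2$. We see that $n\le\min\{a_1,a_2\}$. If equality holds, then $\frac{2}{a_1}\Phi_1+\frac{2}{a_2}\Phi_2$ satisfies (A). Statement (A) also holds if $n$ divides $12$ and there is an invariant curve of bidegree $(n,n)$. One of these two situations occurs if $\min\{a_1,a_2\}\le2$. The next lemma shows that the same is true in general.

\begin{lemma}
\label{lemma:quadric-groups}
Suppose that $a_1,a_2>2$. Then one of the following holds:
\begin{enumerate}
\item $n\le2$, and there is an invariant curve of bidegree $(n,n)$;
\item $n=3$, $G_0\cong\gA_5$, and there is an invariant curve of bidegree $(3,3)$;
\item $n=4$, $N_1\cong N_2\cong\gV$, and there is an invariant curve of bidegree $(4,4)$;
\item $n=\min\{a_1,a_2\}$, both groups $N_i$ contain $\gV$, and both contain $\gA_4$ if $n>4$.
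\end{enumerate}
\end{lemma}

\begin{proof}
The group $N_i$ is normal in $\Gamma_0$. By Lemma~\ref{lemma:line} it is trivial or contains $\gV$. In the second case $|A_i/N_i|$ divides $6$. So the groups $N_1$ and $N_2$ are either both trivial or both non-trivial.

Suppose that they are trivial. Then $G_0$ is the graph of an isomorphism $A_1\cong A_2$. If $G_0\cong\gV$, then $G_0$ fixes a non-zero section of $-K_X$, because $H^0(\PP^1,-K_{\PP^1})$ is the sum of the three non-trivial characters of $\gV$. Then (1) holds by Lemma~\ref{lemma:descent}. If $G_0\not\cong\gV$ and the isomorphism is induced by an isomorphism of the factors, then $G_0$ preserves a unique curve of bidegree $(1,1)$, and (1) holds again. Otherwise $G_0\cong\gA_5$ acts through the two different two-dimensional representations $U_1,U_2$ of the binary icosahedral group. For $p,q\le3$, the representations $\mathrm{Sym}^pU_1$ and $\mathrm{Sym}^qU_2$ are irreducible and self-dual, and they are isomorphic exactly when $p=q\in\{0,3\}$. This gives (2).

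Suppose that $N_1$ and $N_2$ contain $\gV$. The orbit of an irreducible curve that is not a fiber meets a general fiber of the second projection in at least $|N_1|$ points. So $n\ge\min\{a_1,a_2,|N_1|\}\ge4$. If neither $N_i$ is $\gV$, we get (4). So let $N_1\cong\gV$. If $A_1=N_1$, then $a_1=4$, and we get (4). Otherwise $A_1/N_1$ is $\ZZ_3$ or $\gS_3$, and $N_2\cong\gV$. The $\gV$-invariants in $H^0(\PP^1,-2K_{\PP^1})$ form the two-dimensional irreducible representation of $\gS_4/\gV$, whose tensor square has a non-zero invariant. So $G_0$ fixes a non-zero section of $-2K_X$, and Lemma~\ref{lemma:descent} gives (3).
\end{proof}

\begin{lemma}
Theorem~\ref{theorem:main} holds if $X_{\bar k}\cong\PP^1\times\PP^1$.
\end{lemma}

\begin{proof}
Corollary~\ref{corollary:independent}, applied to a divisor of bidegree $(n-2,n-2)$, gives $|\Sigma|\le(n-1)^2$. So $n\ne1$. If $n=2$, then the two fibers through $P$ form an invariant curve of bidegree $(1,1)$, which is absurd. So Lemma~\ref{lemma:quadric-groups} applies. If $n=3$, then $|\Sigma|\ge12>4$. Thus $n\in\{4,6,12\}$. Write $P=(p_1,p_2)$. Then
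$$
|\Sigma|\ge\max\big\{|\Gamma_0p_1|\cdot|N_2p_2|,\ |N_1p_1|\cdot|\Gamma_0p_2|\big\}.
$$

Let $n=4$. If $|N_2p_2|\ge4$, then $|\Sigma|\ge16$. Otherwise $p_2$ is fixed by an involution in $N_2\cong\gV$, so $|\Gamma_0p_2|=6$ and $|\Sigma|\ge12$. Both numbers exceed $9$.

Let $n=6$. If $|N_2p_2|\ge6$, then $|\Sigma|\ge36$. Otherwise $|N_2p_2|=4$, so $|\Gamma_0p_2|\ge8$ and $|\Sigma|\ge32$. Both numbers exceed $25$.

Finally, if $n=12$, then $N_1\cong N_2\cong\gA_5$ and $|\Sigma|\ge144>121$.
\end{proof}

\section{Surfaces of large degree.}
\label{section:large}

If $d=7$, then the three lines form a chain $L_1,L,L_2$. The divisor $3L+2L_1+2L_2$ satisfies (A), and we conclude by Theorem~\ref{theorem:Cheltsov}.

Let $X_{\bar k}\cong\mathbb{F}_1$. Let $E$ be the $(-1)$-curve, and let $\Phi$ be an orbit of $a$ fibers as in Lemma~\ref{lemma:line}. Then $2E+\frac3a\Phi$ satisfies (A). An orbit of $j$ fibers has $\tau=3/j$, and every other orbit has $\tau\le2$. This is (B). The point $P$ is invariant, so $a=1$ and $\omega=1/3$, which contradicts Theorem~\ref{theorem:Cheltsov}.

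\begin{lemma}
Theorem~\ref{theorem:main} holds if $d=6$.
\end{lemma}

\begin{proof}
The six lines form an invariant hexagon in $|-K_X|$. If $L$ is an invariant line with neighbors $L_1$ and $L_2$, then $-K_X-2L-L_1-L_2$ is an invariant class of conics, and (A) follows from Lemma~\ref{lemma:line}. If $C$ is an invariant conic, then $-K_X-2C$ is the class of a sum of two opposite lines, and (A) holds too. In both cases we conclude by Theorem~\ref{theorem:Cheltsov}.

Suppose that there are no invariant lines or conics. An invariant point does not lie on the hexagon, and the three conics through it form a curve in $|-K_X|$ with a triple point. So (A) holds.

Let $H$ and $H'$ be the pull-backs of a line under the two contractions to $\PP^2$. Let $C$ be an orbit with $\tau(C)>1$. Then $\deg(C)\le3$ by Lemma~\ref{lemma:tau}. The curve $C$ is not a pair of lines with a common neighbor, since that neighbor would be invariant. It is not a pair of opposite lines, since such a pair meets some conic twice. It is not a triple of disjoint lines, since such a triple meets $H$ or $H'$ three times. So we may assume that $C\sim H$. Then $\tau(C)\le3/2$, because $H\cdot H'=2$. Moreover, $X$ has an invariant point by Remark~\ref{remark:barycenter}, so $\omega=2/3$. This proves (B).

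The point $P$ is invariant. So $\omega=2/3$, and $P$ lies on no line. This contradicts Corollary~\ref{corollary:plane}.
\end{proof}

In the rest of this section $d=5$. The group $\Aut(X_{\bar k})\cong\gS_5$ permutes the five classes $F_1,\dots,F_5$ of conics, and $G$ is a normal subgroup of the image $\Gamma'\subset\gS_5$ of $\Gamma$. The class $H_i=-K_X-F_i$ gives a morphism $\pi_i\colon X_{\bar k}\to\PP^2$ that contracts four lines. Let $E_i$ be their sum. For $i\ne j$ we have
$$
F_i\cdot F_j=1,\qquad H_i\cdot H_j=H_i\cdot F_i=2,\qquad -2K_X\sim\sum_{l}F_l\sim3F_i+E_i.
$$
The ten lines $L_{ij}$ are indexed by pairs. The line $L_{ij}$ is contracted by $\pi_i$ and $\pi_j$, and two lines meet if and only if their pairs are disjoint.

If $L$ is an invariant line, then $2L$ plus the three lines that meet $L$ satisfies (A), and Theorem~\ref{theorem:Cheltsov} applies. So we assume that there is no invariant line. Then $\Gamma'$ is transitive or has orbits of lengths $1$ and $4$.

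\begin{lemma}
Theorem~\ref{theorem:main} holds if $d=5$ and $\omega\le1$.
\end{lemma}

\begin{proof}
An invariant conic $C\sim F_i$ gives the divisor $\frac32C+\frac12E_i$. An invariant point gives half the sum of the five conics through it. This proves (A). An orbit $C$ with $\tau(C)>1$ has degree at most $2$ by Lemma~\ref{lemma:tau}. Two disjoint lines are met by a unique line, so $C$ is a conic, and $\tau(C)\le3/2$. This proves (B).

The point $P$ is invariant, so $\omega\le4/5$. It lies on at most two lines, so some $\pi_i$ is an isomorphism near $P$. Hence $\omega=4/5$ by Corollary~\ref{corollary:plane}. As there are no invariant conics, the point $P$ lies on no line, and the five conics through $P$ form an orbit. They meet transversally, so they are not contained in $\Supp(D)$ by Lemma~\ref{lemma:convexity}. Thus $m\le2$, and $t>5/3$ by \eqref{equation:main}.

Let $C_i\in|H_i|$ be the curve tangent to $Y$ at $P$. It is irreducible, since otherwise one of the five conics would be tangent to $Y$, and hence invariant. So $\sum C_i\sim-3K_X$ is an orbit, and its coefficient in $D$ is at most $1/3$. The divisor
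$$
\Delta=(\pi_1)_*\Big(cD+\frac35C_1\Big)
$$
has coefficients less than $1$ and degree less than $3$. By Lemma~\ref{lemma:Nadel}, the ideal $\mathcal{J}(\Delta)$ has colength at most $1$. On the other hand, $v(C_1)\ge\min\{t,2\}>5/3$, so $v(\Delta)>2+t$. Since $v$ has log discrepancy $1+t$, every germ $f\in\mathcal{J}(\Delta)$ satisfies $v(f)>1$. So the colength is at least $2$.
\end{proof}

From now on there are no invariant lines, conics, points or anticanonical curves. Then $G$ is non-trivial by Lemma~\ref{lemma:descent}.

\begin{lemma}
Suppose that $\Gamma'$ is not transitive. Then $G$ is $\gA_4$ or $\gS_4$, and Theorem~\ref{theorem:main} holds.
\end{lemma}

\begin{proof}
We may assume that the class $F_1$ is invariant. The conic bundle $|F_1|$ has three singular fibers, so its base is $\PP^1_k$. The image of $G$ in $\Aut(\PP^1)$ is a subgroup of $\gS_3$. As there is no invariant fiber, this image contains $\ZZ_3$. Since $G$ is normal in the transitive subgroup $\Gamma'\subset\gS_4$, it is $\gA_4$ or $\gS_4$. So $\omega=4/3$. Let $\Phi$ be the sum of the two fibers preserved by $\ZZ_3$. Then $\frac34\Phi+\frac12E_1$ satisfies (A).

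We may assume that $\pi_1$ blows up the points $(\pm1:\pm1:1)$, and that $\gV\subset\gA_4$ acts by sign changes. Let $C\sim pH_1-qE_1$ be an orbit with $\tau(C)>3/4$. Intersecting with $H_1$ and $F_1$, we get $0\le p\le3$ and $0\le2p-4q\le2$. So $C$ lies in $|H_1|$, $|F_1|$ or $|-K_X|$. None of these systems has an invariant member. This proves (B).

We have $|\Sigma|\le6$. If $P\in E_1$, then $\Sigma$ is a single $\gV$-orbit. It lies in one fiber of $|F_1|$, and this fiber is invariant. So $P\notin E_1$. Lemma~\ref{lemma:Nadel}, applied to $c(\pi_1)_*D$ and $\mathcal{O}_{\PP^2}(1)$, gives $|\Sigma|\le3$. Hence $\pi_1(\Sigma)$ consists of the three coordinate points.

Let $B\sim3H_1$ be the preimage of the coordinate triangle. Write $D=aB+\Omega$, where $\Omega$ and $B$ have no common components. Then $a\le1/3$, because $B\cdot F_1=6$. Lemma~\ref{lemma:node} with $n=\infty$ gives $v(B)=1+t$, so $v(\Omega)>(3/4-a)(1+t)$. Since $\Omega\cdot B=9-9a$, it follows from \eqref{equation:Bezout} that
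\begin{equation}
\label{equation:A4}
3-3a\ge(\Omega\cdot B)_P>\Big(\frac34-a\Big)\frac{(1+t)^2}{t}.
\end{equation}
In particular, $a>0$.

The six lines in the fibers of $|F_1|$ form an orbit $\Lambda\sim3F_1$. The curve $B+\Lambda\sim-3K_X$ has an ordinary quadruple point at $P$. So $\Lambda\not\subseteq\Supp(D)$ by Lemma~\ref{lemma:convexity}. Then $m\le1$, and $t>3$ by \eqref{equation:main}. Now \eqref{equation:A4} gives $3-3a>4-16a/3$, that is, $a>3/7$. This contradicts $a\le1/3$.
\end{proof}

\begin{lemma}
\label{lemma:F20}
Suppose that $\Gamma'$ is transitive. Then Theorem~\ref{theorem:main} holds.
\end{lemma}

\begin{proof}
The normal subgroup $G$ is transitive too, so it contains $\ZZ_5$. If $G\supseteq\gA_5$, then half the sum of the ten lines satisfies (A), and we conclude by Example~\ref{example:known}. Otherwise $\ZZ_5$ is normal in $\Gamma$.

The space $H^0(X_{\bar k},-K_X)$ is the irreducible six-dimensional representation of $\gS_5$. Its character shows that the $\ZZ_5$-invariants form a two-dimensional subspace, on which an element of order $4$ in the normalizer of $\ZZ_5$ has eigenvalues $\pm\sqrt{-1}$. So $\gD_5$ acts on this subspace by a character. Hence $G\cong\ZZ_5\rtimes\ZZ_4$ by Lemma~\ref{lemma:descent}, and $\omega=6/5$. Statement (B) holds, because $\Pic(X_{\bar k})^\Gamma=\ZZ K_X$.

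The group $\ZZ_5$ has exactly two fixed points $O_1$ and $O_2$, and they lie on no line. Let $C_i\in|H_i|$ be the curve through both points. If it were reducible, then a conic, and hence five conics, would pass through both points. This is impossible, as $F_i\cdot F_j=1$. So $B=\sum C_i\sim-3K_X$ is an orbit. Since $H_i\cdot H_j=2$, it has ordinary quintuple points at $O_1$ and $O_2$. The threshold of $B/3$ at these points is $6/5$, which proves (A).

We have $|\Sigma|\le6$. Moreover, $|\Sigma|\ne5$, since otherwise the unique anticanonical curve through $\Sigma$ would be invariant. All $\ZZ_5$-orbits in $\Sigma$ have the same length, so $\Sigma=\{O_1,O_2\}$. The stabilizer of $P$ contains $\gD_5$, so $t=1$ and $m>5/3$. But Lemma~\ref{lemma:convexity} gives $3=D\cdot C_1\ge2m$.
\end{proof}

\begin{example}
\label{example:6-5}
Let $X$ be the blow up of $\PP^2_k$ at four $k$-points in general position, and let $G=\ZZ_5\rtimes\ZZ_4$. The eigenvalues in the last proof show that $\lct(X,G)=1$ if $\sqrt{-1}\in k$, and $\lct(X,G)=6/5$ otherwise.
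\end{example}

\section{Invariant anticanonical curves.}
\label{section:small}

In this section $d\le4$ and $\omega\le1$. We need the following result.

\begin{theorem}[{\cite[Theorem~1.12]{CPW16}}]
\label{theorem:CPW}
Let $S$ be a smooth del Pezzo surface of degree at most $3$ over $\bar k$, and let $\Delta\equiv-K_S$ be an effective $\QQ$-divisor such that $(S,\Delta)$ is not log canonical at a point $Q$. Then there is a unique curve $T\in|-K_S|$ such that $(S,T)$ is not log canonical at $Q$, and $\Supp(T)\subseteq\Supp(\Delta)$.
\end{theorem}

\begin{lemma}
Theorem~\ref{theorem:main} holds if $d\le4$ and $\omega\le1$.
\end{lemma}

\begin{proof}
Suppose that $d=4$ and $L$ is an invariant line. Then $3L$ plus the five lines that meet $L$ lies in $|-2K_X|$, and we conclude by Theorem~\ref{theorem:Cheltsov}. In all other cases (B) follows from Lemma~\ref{lemma:tau}. Statement (A) is clear if $\omega=\lct_1(X,G)$. For an invariant line $L$ on a cubic surface, it follows from Lemma~\ref{lemma:line} applied to $|-K_X-L|$.

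The point $P$ is invariant, and $(X,D)$ is not log canonical at $P$. It suffices to find an invariant curve $T\in|-K_X|$ with $\Supp(T)\subseteq\Supp(D)$. Indeed, then $\omega=\lct_1(X,G)\le\lct(X,T)$, contrary to Lemma~\ref{lemma:convexity}. If $d\le3$, such a curve is given by Theorem~\ref{theorem:CPW}.

Let $d=4$. If $P$ lies on a line, then it lies on exactly two lines $L_1$ and $L_2$. Together with the conic in $|-K_X-L_1-L_2|$ through $P$, they form an invariant anticanonical curve with a triple point. Then $\omega=2/3$, which contradicts Theorem~\ref{theorem:Cheltsov}.

So the blow up $\sigma\colon U\to X$ of $P$ is a smooth cubic surface. Let $E$ be the exceptional curve. Since $m>1$, the divisor $D_U=\sigma^*D-E\equiv-K_U$ is effective. Lemma~\ref{lemma:tau}, applied to $E\subset U$, gives $m-1\le1$. So $t>1$ by \eqref{equation:main}. Then the center of $v$ on $U$ is an invariant point, and $(U,D_U)$ is not log canonical there. Theorem~\ref{theorem:CPW} gives an invariant curve $T_U\in|-K_U|$ contained in $\Supp(D_U)$, and we put $T=\sigma_*T_U$.
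\end{proof}

\section{Quartic and cubic surfaces.}
\label{section:quartic-cubic}

From now on $d\le4$ and $\omega>1$. In particular, $|-K_X|$ has no invariant curves, and $G$ is non-trivial.

Suppose that $d=4$. Then $X_{\bar k}$ is given in $\PP^4$ by
$$
\sum_{i=1}^5x_i^2=\sum_{i=1}^5\lambda_ix_i^2=0,
$$
where the numbers $\lambda_i$ are distinct. The group $\Gamma$ permutes the five coordinate hyperplanes and fixes none of them. So its image $\Gamma'\subset\gS_5$ is transitive, or we may assume that its orbits are $\{1,2,3\}$ and $\{4,5\}$.

We recall some facts from \cite[\S6.4]{DoIs09}. Let $M\cong\ZZ_2^4$ be the group of sign changes, whose elements we identify with the even subsets of $\{1,\dots,5\}$. Put $N=G\cap M$. The group $G/N$ acts faithfully on the pencil of quadrics. It is trivial or one of $\ZZ_2$, $\ZZ_4$, $\ZZ_3$, $\gS_3$, $\ZZ_5$, $\gD_5$. It is normal in $\Gamma'$, so the groups $\ZZ_2$ and $\ZZ_4$, which fix exactly one index, do not occur. The $i$-th singular quadric gives two classes $F_i,F_i'$ of conics with $F_i+F_i'\sim-K_X$. The classes $K_X$ and $F_i-F_i'$ form a basis of $\Pic(X_{\bar k})\otimes\QQ$. An element $I\in M$ swaps $F_i$ and $F_i'$ if and only if $i\in I$.

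Put $N_0=M$ if $\Gamma'$ is transitive. Otherwise let $N_0\cong\gV$ consist of the even subsets of $\{1,2,3\}$. Since $\Gamma'$ contains a $5$-cycle or a $3$-cycle, respectively, $N_0$ is an irreducible $\Gamma'$-module.

\begin{lemma}
The group $N$ contains $N_0$, and $|-2K_X|$ contains an invariant curve.
\end{lemma}

\begin{proof}
Suppose that $\Gamma'$ is transitive. If $N\ne M$, then $N$ is trivial, and $G$ has a unique subgroup of order $5$. Its invariants in $H^0(X_{\bar k},-K_X)$ form a $\Gamma$-stable line, which is impossible. So $N=M$. If $G=M$, then $G$ fixes the section $x_1^2$. Otherwise we can write the equations as $\sum\epsilon^ix_i^2=\sum\epsilon^{-i}x_i^2=0$, where $\epsilon$ is a primitive fifth root of unity. The cyclic shift of coordinates has determinant $1$ both on the linear forms and on the span of the equations. So $\sum x_i^2$ is a section of $-2K_X$ fixed by $M\rtimes\ZZ_5$. In both cases Lemma~\ref{lemma:descent} applies.

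Suppose that $\Gamma'$ is not transitive. Then $x_4x_5=0$ is an invariant curve. We have $M=N_0\oplus W$, where
$$
W=\big\{\varnothing,\{4,5\},\{1,2,3,4\},\{1,2,3,5\}\big\}
$$
is the subgroup fixed by the $3$-cycle. If $N\not\supseteq N_0$, then $N\subseteq W$, and $N$ acts on $\langle x_1,x_2,x_3\rangle$ by a character. So $G\ne N$ by Lemma~\ref{lemma:descent}. Then $G$ contains $N\times\ZZ_3$ with index at most $2$, and this $\ZZ_3$ is normal in $\Gamma$. Its invariants in $\langle x_1,x_2,x_3\rangle$ form a $\Gamma$-stable line, which is impossible.
\end{proof}

\begin{lemma}
Theorem~\ref{theorem:main} holds if $d=4$.
\end{lemma}

\begin{proof}
If $\Pic(X_{\bar k})^\Gamma=\ZZ K_X$, then (A) and (B) hold with $\omega=2$. Otherwise $\Gamma'$ is not transitive, $N\ne M$, the group $\Pic(X_{\bar k})^\Gamma$ has rank $2$, and we may assume that it contains $F_4+F_5$. Let us check (A) and (B) with $\omega=3/2$ in this case.

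The group $N$ is normalized by $\Gamma'$, so it lies in the subgroup generated by $N_0$ and $\{4,5\}$. Thus it acts on $\langle x_4,x_5\rangle$ by a character, and $G\ne N$. The elements of order $3$ in $G$ generate a subgroup $N_0\rtimes\ZZ_3\cong\gA_4$, which is normal in $\Gamma$.

The pencils $|F_4|$ and $|F_5|$ give an equivariant morphism $X_{\bar k}\to\PP^1\times\PP^1$ that contracts four lines. Let $E$ be their sum, and define $E'$ in the same way using $|F_4'|$ and $|F_5'|$. The group $\gA_4$ preserves each ruling. It acts faithfully on both factors, because $\Gamma$ swaps them. So it preserves a unique curve of bidegree $(1,1)$. The pull-back $Z$ of this curve is invariant, and
$$
-K_X\sim2Z-E,\qquad-3K_X\sim2Z+E'.
$$
So $\frac23Z+\frac13E'$ satisfies (A). Let $C\sim pZ-qE$ be an orbit with $\tau(C)>2/3$, where $p,q\in\ZZ$. Then $C\cdot F_4=p$ and $C\cdot F_4'=3p-4q$ are at most $2$. Their sum $\deg(C)$ is divisible by $4$. So $p=2$ and $q=1$, that is, $C\sim-K_X$. This is impossible, and (B) follows.

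In both cases $\Sigma$ consists of at most five linearly independent points of $\PP^4$. Every point of $X$ has at least three non-zero coordinates, so $N_0$ has no fixed points on $X$. Hence $|\Sigma|$ is even. If $|\Sigma|=4$, then $\Sigma$ spans an invariant hyperplane. If $|\Sigma|=2$, then the kernel of the action of $N_0$ on $\Sigma$ is a $\Gamma'$-submodule of index $2$. Both are impossible.
\end{proof}

Now suppose that $d=3$. There are no invariant planes or points in $\PP^3$, and no invariant lines on $X$. There is no invariant pair of points on $X$ either: the line through them would not lie on $X$, and its residual intersection point with $X$ would be invariant.

\begin{lemma}
\label{lemma:cubic-general}
Statement \textup{(A)} holds if $\omega=3/2$. If $\omega\le2$, then \textup{(B)} holds, and $\Sigma$ consists of four points that span $\PP^3$.
\end{lemma}

\begin{proof}
Let $C$ be an orbit with $\tau(C)>1/2$. Then $\deg(C)\le3$ by Lemma~\ref{lemma:tau}, and $C$ spans $\PP^3$. So $C$ is a twisted cubic, or consists of two or three disjoint lines.

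A twisted cubic gives an equivariant birational morphism to a plane with an invariant line. By Remark~\ref{remark:barycenter}, the surface $X$ then has an invariant point or line, which is not the case. Three disjoint lines belong to a set of six disjoint lines $E_i$. If $H$ is the pull-back of a line under their contraction, then $5H-2\sum E_i$ is a nef class of degree $3$, and it gives $\tau(C)\le1/2$.

If $C$ is a pair of disjoint lines, then $-2K_X-C$ is nef, which gives $\tau(C)\le2/3$. Moreover, $2C$ plus the five lines that meet both components of $C$ lies in $|-3K_X|$. This proves the assertions on (A) and (B). Finally, the points of $\Sigma$ are linearly independent, and we have excluded the cases $|\Sigma|\le3$.
\end{proof}

\begin{lemma}
The surface $X_{\bar k}$ is the Clebsch cubic or the Fermat cubic.
\end{lemma}

\begin{proof}
The Eckardt points are the centers of the reflections of order $2$ in $\Aut(X_{\bar k})$. The classification in \cite[\S9.1.4 and \S9.5]{Do12} shows that every other smooth cubic surface has one of the following properties:
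\begin{itemize}
\item it has exactly one Eckardt point;
\item it has $4$, $6$ or $9$ Eckardt points, and they span a plane;
\item it has $0$, $2$ or $3$ Eckardt points, they lie on a line, and its automorphism group is generated by the corresponding reflections.
\end{itemize}
In the first two cases there is an invariant point or plane. In the third case $G$ preserves every plane that contains all Eckardt points, and Lemma~\ref{lemma:descent} gives an invariant plane.
\end{proof}

\begin{lemma}
Theorem~\ref{theorem:main} holds if $X_{\bar k}$ is the Clebsch cubic.
\end{lemma}

\begin{proof}
The group $\Gamma$ permutes the five faces of the Sylvester pentahedron. It preserves no face and no vertex, so it acts transitively on the faces. Hence $G\subset\gS_5$ contains $\ZZ_5$. The group $\gA_5$ preserves a unique quadric, no pair of lines, and no set of four points. So if $G\supseteq\gA_5$, then $\omega=2$, and we conclude by Lemma~\ref{lemma:cubic-general}.

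Otherwise $\ZZ_5$ is normal in $\Gamma$. We may assume that it acts with weights $(1,3,4,2)$ on
$$
x_0^2x_1+x_1^2x_2+x_2^2x_3+x_3^2x_0=0.
$$
The coordinate tetrahedron is invariant. It cuts out the curve $2(L_1+L_2)+B\sim-4K_X$, where $L_1$ and $L_2$ are opposite edges, and $B$ consists of four conics, one in each face. So $\omega=3/2$. The set $\Sigma$ is the set of vertices, so $L_1+L_2$ and $B$ are orbits.

Let $P=(1:0:0:0)$, and put $u=x_2/x_0$ and $w=x_3/x_0$. Then $L_1+L_2$ has local equation $w=0$, and $B$ has local equation $u(w+u^2)=0$. The threshold of $uw^2(w+u^2)$ is $3/7>\omega/4$. By Lemma~\ref{lemma:convexity}, one of the two orbits is not contained in $\Supp(D)$. If it is $L_1+L_2$, then $1\ge2m$, while $m>2/3$. So it is $B$. The parameters $u$ and $w+u^2$ have different weights, so Lemma~\ref{lemma:node} with $n=2$ gives
$$
8=D\cdot B\ge4(D\cdot B)_P>12/\omega=8,
$$
a contradiction.
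\end{proof}

It remains to consider the Fermat cubic $x_0^3+x_1^3+x_2^3+x_3^3=0$. Its automorphism group is $M\rtimes\gS_4$, where now $M=\ZZ_3^3$. Put $N=G\cap M$. The group $\Gamma$ permutes the coordinate planes, and its image $\Gamma'\subset\gS_4$ fixes none of them. So $\Gamma'$ is a $2$-group or contains $\gA_4$.

\begin{lemma}
\label{lemma:Fermat-N}
The group $N$ is non-trivial.
\end{lemma}

\begin{proof}
Otherwise $G$ is isomorphic to a normal subgroup of $\Gamma'$. Let $G_2$ be the largest normal $2$-subgroup of $G$. Then either $G=G_2$, or $G_2$ is transitive on the coordinates.

The group $\Gamma$ permutes the $27$ planes $\sum\zeta_ix_i=0$ with $\zeta_i^3=1$, and $G_2$ preserves at least one of them. So we may assume that $G_2$ consists of permutation matrices. If such a matrix preserves one of the $27$ planes, then it multiplies its equation by a cube root of unity, and hence fixes it. So the equations of those planes that are $G_2$-invariant span a $\Gamma$-stable subspace on which $G_2$ acts by a character. This subspace is a line if $G_2$ is transitive. In both cases Lemma~\ref{lemma:descent} gives an invariant plane.
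\end{proof}

\begin{lemma}
Theorem~\ref{theorem:main} holds if $X_{\bar k}$ is the Fermat cubic.
\end{lemma}

\begin{proof}
Suppose that $\Gamma'$ is a $2$-group. Then $\omega\le2$. We may assume that $\Gamma'$ preserves the partition $\{0,1\}\cup\{2,3\}$. The equation $x_0^3+x_1^3=0$ cuts out an invariant curve in $|-3K_X|$ with triple points. Together with Lemma~\ref{lemma:cubic-general}, this gives (A) and (B).

All $N$-orbits in the four-point set $\Sigma$ have the same length, so $N$ fixes $\Sigma$ pointwise. Thus every eigenspace of $N$ is spanned by points of $\Sigma$. The eigenspaces are coordinate subspaces, and the coordinate points do not lie on $X$. So the fixed locus of $N$ in $\PP^3$ consists of two lines. Each meets $X$ in three points, two of which are in $\Sigma$. The remaining two points form an invariant pair, which is impossible.

Suppose that $\Gamma'\supseteq\gA_4$. Then $M$ is an irreducible $\Gamma$-module, so $N=M$ by Lemma~\ref{lemma:Fermat-N}, and $(X,G)$ is tetrahedral. Consider the quotient by $M$,
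$$
\rho\colon X_{\bar k}\longrightarrow\Pi=\{y_0+y_1+y_2+y_3=0\}\cong\PP^2,\qquad y_i=x_i^3.
$$
It is branched over the sum $\Lambda$ of four lines, and $K_X=\rho^*(K_\Pi+\frac23\Lambda)$. An orbit of curves on $X$ is either the curve $x_0x_1x_2x_3=0$, which lies in $|-4K_X|$, or the preimage of an invariant curve of some degree $e$ in $\Pi$, which lies in $|-3eK_X|$.

If $G=M$, then $\Pi$ descends to a Severi--Brauer surface with a divisor of degree $4$. This surface is $\PP^2_k$, so there is an invariant line in $\Pi$, and $\omega=3$. If $G\ne M$, then $G/M$ contains $\gV$. The three fixed points of $\gV$ in $\Pi$ form an orbit, so $\Pi$ has no invariant points or lines, and $\omega=4$. In both cases (A) and (B) follow.

Write $D=\rho^*D_\Pi$, where $D_\Pi$ has degree $1/3$. By \cite[Proposition~5.20]{KoMo98}, the locus where $(\Pi,\frac23\Lambda+cD_\Pi)$ is not Kawamata log terminal is finite and contains $\rho(\Sigma)$. The boundary has degree less than $4$. So $\rho(\Sigma)$ consists of at most three linearly independent points by Lemma~\ref{lemma:Nadel}. Orbits in $\Lambda$ have at least four points. Hence $\rho(P)\notin\Lambda$, and $cD_\Pi$ has multiplicity at least $1$ at the points of $\rho(\Sigma)$. Then $c\ge3$, so $\omega=4$ and $|\rho(\Sigma)|=3$. A general conic through $\rho(\Sigma)$ gives $2c/3\ge3$, which contradicts $c<4$.
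\end{proof}

\section{Double covers.}
\label{section:double}

In this section $d\le2$, and $|-K_X|$ has no invariant curves. Statement (B) follows from Lemma~\ref{lemma:tau}, because a line on a surface of degree $2$ lies in a unique anticanonical curve. Since $\omega\le2$, the inequalities \eqref{equation:main} show that $m>1/2$, and that $t>3$ if $m\le2/3$.

\begin{lemma}
Theorem~\ref{theorem:main} holds if $d=2$.
\end{lemma}

\begin{proof}
The surface is a double plane $w^2=f(x,y,z)$, where $f=0$ is a smooth quartic. The plane has no invariant points or lines. The ramification curve $R\in|-2K_X|$ is smooth and invariant, which gives (A) if $\omega=2$.

Suppose that $G$ has a normal subgroup of order $7$. Then we may assume that $f=x^3y+y^3z+z^3x$, and that the subgroup is diagonal (see \cite[\S6.5]{Do12}). It is a Sylow subgroup, so it is normal in $\Gamma$. The curve $xyz=0$ on $X$ is therefore invariant. At the point $(1:0:0:0)$ it has local equation $z(w^2-z^3)=0$, whose threshold is $5/8$. So (A) holds for $\omega=15/8$.

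In all cases $\Sigma$ is mapped bijectively onto three non-collinear points of the plane. Take them as coordinate points, with $P$ over $(1:0:0)$. Let $B\in|-3K_X|$ be the invariant curve $xyz=0$. Some element of $\Gamma$ permutes the coordinates cyclically, so the set of monomials of $f$ is stable under the cyclic shift.

Let $\bar G$ be the image of $G$ in $\Aut(\PP^2)$, and let $N\subset\bar G$ be its diagonal subgroup. We claim that $N$ is non-trivial. The group $\bar G$ is non-trivial by Lemma~\ref{lemma:descent}. If $N$ were trivial, then $\bar G$ would be $\ZZ_3$ or $\gS_3$, and its subgroup $\ZZ_3$ would have three fixed points in the plane. By the Riemann--Hurwitz formula, exactly two of them would lie on the quartic, and the third would be invariant.

Suppose that $P\notin R$. Then $f$ contains $x^4$, $y^4$ and $z^4$, so $N$ is a $2$-group. It contains one sign change, and hence all of them. So $f$ is a quadratic form in $x^2,y^2,z^2$. By smoothness, each coordinate line meets the quartic in four distinct points. So $B$ is an orbit of three smooth curves, and it is not contained in $\Supp(D)$ by Lemma~\ref{lemma:convexity}. The preimage of $N$ in $G$ fixes $P$. Lemma~\ref{lemma:node} with $n=\infty$ gives
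$$
6=D\cdot B\ge3(D\cdot B)_P>12/\omega\ge6,
$$
a contradiction.

Thus $P\in R$. By smoothness, we may assume that $f$ contains $x^3y$, $y^3z$ and $z^3x$. The diagonal transformations that multiply these monomials by a common factor form the group $\ZZ_7$ with weights $(1,4,2)$. So $N=\ZZ_7$, the form $f$ has no other monomials, and $\omega=15/8$. By Lemma~\ref{lemma:convexity}, the orbits $B$ and $R$ are not contained in $\Supp(D)$. Then $6=D\cdot B\ge9m$, so $t>3$.

The local parameters $z/x$ and $w/x^2$ at $P$ have weights $1$ and $5$ modulo $7$. Let $C$ be the curve $z=0$. Lemma~\ref{lemma:node} with $n=3$ shows that $v(R)\ge3$ or $v(C)\ge3$. In the first case \eqref{equation:main} gives $4=D\cdot R>9/2$. In the second case it gives $2=D\cdot C>3/2+2m$, because $C$ has a cusp at another point of $\Sigma$. Both are impossible.
\end{proof}

Finally, suppose that $d=1$. Then $X$ is given over $k$ by
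$$
w^2=z^3+f_4(x,y)z+f_6(x,y)
$$
in $\PP(1,1,2,3)$. Every automorphism is induced by a unique linear substitution in $x,y$ that preserves $f_4$ and $f_6$, with $z$ and $w$ unchanged. So $G\subset\mathrm{GL}_2(\bar k)$, and the matrix $-1$ acts as the Bertini involution. The curve $R=\{w=0\}\in|-3K_X|$ is smooth, irreducible and invariant.

The curve $z=0$ is an invariant member of $|-2K_X|$. Any invariant member $Z$ is either a sum of two distinct anticanonical curves, or a double cover $w^2=g(x,y)$, where $g$ is a non-zero sextic form. No root of $g$ is invariant, so all roots have multiplicity at most $3$. Thus $Z$ has at worst nodes and cusps. This proves (A), and shows that $\lct(X,Z/2)\ge\omega$ for every such $Z$.

By Corollary~\ref{corollary:independent}, the set $\Sigma$ consists of two points $P_1=P$ and $P_2$. They differ from the base point of $|-K_X|$ and lie on distinct curves $C_1,C_2\in|-K_X|$. The orbit $C_1+C_2$ is not contained in $\Supp(D)$ by Lemma~\ref{lemma:convexity}. Since $D\cdot C_i=1$ and $m>1/2$, the curve $C_i$ is smooth at $P_i$. After a linear change of $x,y$ over $\bar k$, we have $C_1=\{y=0\}$ and $C_2=\{x=0\}$, and
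$$
P_1=(1:0:z_1:w_1),\qquad P_2=(0:1:z_2:w_2).
$$

\begin{lemma}
The group $G$ contains the Bertini involution.
\end{lemma}

\begin{proof}
If the determinant were injective on $G$, then every character of $G$ would be a power of it. The eigenspaces of $G$ in $\langle x,y\rangle$ would then be $\Gamma$-stable, contrary to Lemma~\ref{lemma:descent}. So $G\cap\mathrm{SL}_2(\bar k)$ is non-trivial.

Suppose that $-1\notin G$. Then this subgroup has odd order, so it fixes $P_1$ and $P_2$. Take a non-trivial element $\mathrm{diag}(\zeta,\zeta^{-1})$ in it. Since $\zeta^2\ne1$, we have $z_1=z_2=0$. If $w_1=0$, then $f_4(1,0)\ne0$, because $C_1$ is smooth at $P_1$. This gives $\zeta^4=1$, which is absurd. So $w_1\ne0$ and $\zeta^3=1$. Similarly, $w_2\ne0$.

Rescale $x$ and $y$ so that $w_1=w_2=1$. Then $f_4=ax^2y^2$ and $f_6=x^6+bx^3y^3+y^6$, and the equation of $X$ takes the form
$$
w^2-(x^3+y^3)^2=(z-s_1xy)(z-s_2xy)(z-s_3xy).
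$$
The numbers $s_j$ are distinct, since $X$ is smooth. So $w=x^3+y^3$ cuts out a curve $B\in|-3K_X|$ that consists of three lines through $P_1$ and $P_2$, with ordinary triple points there. Any other line meets $B$ with multiplicity $3$, so it cannot pass through both points. Hence $B$ is invariant, and $\lct_P(X,B/3)=2$. By Lemma~\ref{lemma:convexity}, one of the three lines is not contained in $\Supp(D)$. Then $1\ge2m$, a contradiction.
\end{proof}

The Bertini involution preserves $C_i$ and $\Sigma$, so $P_1,P_2\in R$. We now use the curves from the proof of \cite[Theorem~3.6]{ChWi13}. Apart from $C_1+C_2$, the curves in $|-2K_X|$ through $P_1$ and $P_2$ are
$$
z=z_1x^2+z_2y^2+sxy,\qquad w^2=g_s(x,y),
$$
where $s\in\bar k$, and $g_s$ is divisible by $xy$. Since $C_1$ is smooth at $P_1$, the coefficient of $x^5y$ in $g_s$ is a non-constant affine function of $s$. So exactly one curve $Z_1$ in this pencil is singular at $P_1$. Likewise, exactly one curve $Z_2$ is singular at $P_2$. The curve $Z_1+Z_2$ is invariant.

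\begin{lemma}
We have $m\le2/3$.
\end{lemma}

\begin{proof}
Suppose that $Z_1=Z_2$. This curve is either irreducible, or a sum of two lines through $P_1$ and $P_2$. By Lemma~\ref{lemma:convexity}, one of its components is not contained in $\Supp(D)$, which gives $m\le1/2$.

Suppose that $Z_1\ne Z_2$. Then $Z_1$ is smooth at $P_2$, so its sextic form has a simple root, and $Z_1$ is irreducible. Thus $Z_1+Z_2\sim-4K_X$ is an orbit. Since $Z_1\cdot Z_2=4$, we have $(Z_1\cdot Z_2)_P=2$. By inversion of adjunction, the pair $(X,Z_2+\frac12Z_1)$ is log canonical at $P$. So $Z_1\not\subseteq\Supp(D)$ by Lemma~\ref{lemma:convexity}, and $2=D\cdot Z_1\ge3m$.
\end{proof}

Therefore $t>3$. The germ $Y$ is not tangent to $C_1$, since otherwise \eqref{equation:main} would give $D\cdot C_1>2/\omega\ge1$. So in the local parameters $y,w$ of the chart $x=1$, the germ $Y$ is a graph $w=h(y)$. The Bertini involution maps it to the graph $w=-h(y)$. Hence $h$ has order at least $t$, and $v(R)=t$. By Lemma~\ref{lemma:convexity}, the curve $R$ is not contained in $\Supp(D)$. Then \eqref{equation:main} gives
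$$
3=D\cdot R\ge2(D\cdot R)_P>2(1+t)/\omega>4.
$$
This contradiction finishes the proof of Theorem~\ref{theorem:main}.

\begin{thebibliography}{99}

\bibitem{ACKM}
H.~Abban, I.~Cheltsov, T.~Kishimoto, F.~Mangolte, \emph{K-stability of pointless del Pezzo surfaces and Fano 3-folds}, arXiv:2411.00767.

\bibitem{ArDo09}
M.~Artebani, I.~Dolgachev, \emph{The Hesse pencil of plane cubic curves}, Enseign. Math. \textbf{55} (2009), 235--273.

\bibitem{Bl17}
H.~Blichfeldt, \emph{Finite collineation groups}, University of Chicago Press, 1917.

\bibitem{Ch08}
I.~Cheltsov, \emph{Log canonical thresholds of del Pezzo surfaces}, Geom. Funct. Anal. \textbf{18} (2008), 1118--1144.

\bibitem{ChKo14}
I.~Cheltsov, D.~Kosta, \emph{Computing $\alpha$-invariants of singular del Pezzo surfaces}, J. Geom. Anal. \textbf{24} (2014), 798--842.

\bibitem{CPW16}
I.~Cheltsov, J.~Park, J.~Won, \emph{Affine cones over smooth cubic surfaces}, J. Eur. Math. Soc. \textbf{18} (2016), 1537--1564.

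\bibitem{ChSh08}
I.~Cheltsov, C.~Shramov, \emph{Log canonical thresholds of smooth Fano threefolds}, with an appendix by J.-P.~Demailly, Russian Math. Surveys \textbf{63} (2008), 859--958.

\bibitem{ChWi13}
I.~Cheltsov, A.~Wilson, \emph{Del Pezzo surfaces with many symmetries}, J. Geom. Anal. \textbf{23} (2013), 1257--1289; numbering as in arXiv:1101.1988.

\bibitem{Do12}
I.~Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.

\bibitem{DoIs09}
I.~Dolgachev, V.~Iskovskikh, \emph{Finite subgroups of the plane Cremona group}, Progr. Math. \textbf{269} (2009), 443--548.

\bibitem{Ka17}
M.~Kawakita, \emph{Divisors computing the minimal log discrepancy on a smooth surface}, Math. Proc. Cambridge Philos. Soc. \textbf{163} (2017), 187--192.

\bibitem{KoMo98}
J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

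\bibitem{La04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{LPT}
K.~Loginov, V.~Przyjalkowski, A.~Trepalin, \emph{$G$-coregularity of del Pezzo surfaces}, arXiv:2501.17483.

\bibitem{MaPr99}
D.~Markushevich, Yu.~Prokhorov, \emph{Exceptional quotient singularities}, Amer. J. Math. \textbf{121} (1999), 1179--1189.

\bibitem{MG14}
J.~Martinez-Garcia, \emph{Log canonical thresholds of del Pezzo surfaces in characteristic $p$}, Manuscripta Math. \textbf{145} (2014), 89--110.

\bibitem{Pa01}
J.~Park, \emph{Birational maps of del Pezzo fibrations}, J. Reine Angew. Math. \textbf{538} (2001), 213--221.

\bibitem{PaWo11}
J.~Park, J.~Won, \emph{Log canonical thresholds on Gorenstein canonical del Pezzo surfaces}, Proc. Edinb. Math. Soc. \textbf{54} (2011), 187--219.

\bibitem{Ti87}
G.~Tian, \emph{On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $c_1(M)>0$}, Invent. Math. \textbf{89} (1987), 225--246.

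\end{thebibliography}

\end{document}
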